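\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\Pol}{\mathcal P}
\newcommand{\sX}{\mathsf X}
\newcommand{\sA}{\mathsf A}
\newcommand{\sR}{\mathsf R}
\newcommand{\sL}{\mathsf L}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}
\title[Sharp Hausdorff--Young for Bessel transforms]{The Babenko--Beckner inequality for multivariate Bessel transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The oscillator flow attached to a classical root system is shown to be a product of one-dimensional flows, for real values of the multiplicities. This gives the best constant in the Hausdorff--Young inequality, for every $1\le p\le2$, for the invariant Dunkl transforms of types $A$, $B$ and $D$ whose multiplicity on the roots $e_i\pm e_j$ is at least $1/2$.
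\end{abstract}
\maketitle

\section{Introduction and statements of the results}

The subject of this paper is the Fourier transform associated with the scaling-critical Schr\"odinger equation
\begin{equation}\label{prob}
iu_t=-\Delta_ku,\qquad \Delta_k=\Delta+2\sum_{\alpha\in R_+}k_\alpha\frac{\alpha\cdot\nabla}{\alpha\cdot x}.
\end{equation}
Here $x\in\R^n$, and $u$ is invariant under the Weyl group $W$ of a root system of type $A_{n-1}$, $B_n$ or $D_n$. The positive roots are respectively $\{e_i-e_j\}$, $\{e_i\pm e_j,\,e_i\}$ and $\{e_i\pm e_j\}$, with $i<j$. We write the multiplicities as
\[
k_{e_i\pm e_j}=\frac\beta2,\qquad k_{e_i}=\frac{\kappa-1}2,
\]
and we set
\[
\omega(x)=\prod_{\alpha\in R_+}|\alpha\cdot x|^{2k_\alpha},\qquad N=n+2\sum_{\alpha\in R_+}k_\alpha,\qquad d\mu=c\,\omega\,dx.
\]
The constant $c$ is chosen so that $d\gamma=e^{-|x|^2/2}d\mu$ is a probability measure. On a Weyl chamber, conjugation by $\omega^{1/2}$ turns $-\Delta_k$ into the Calogero hamiltonian $-\Delta+\sum k_\alpha(k_\alpha-1)|\alpha|^2(\alpha\cdot x)^{-2}$.

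For $k\ge0$, let $E_k$ be the Dunkl kernel and let
\[
\F f(\xi)=\int_{\R^n}f(x)E_k(-i\xi,x)\,d\mu(x)
\]
be the Dunkl transform \cite{Du,dJ1}. On invariant functions, $E_k$ can be replaced by its average over $W$, the multivariate Bessel function. For $B_1$ one obtains the Hankel transform of order $\kappa/2-1$. In type $A$ the kernel is the $\beta$-deformation of the Harish-Chandra--Itzykson--Zuber integral. The solution of \eqref{prob} with datum $f$ is
\begin{equation}\label{sol}
e^{it\Delta_k}f(x)=\frac{e^{i|x|^2/4t}}{(2it)^{N/2}}\,\F\big(e^{i|\cdot|^2/4t}f\big)\Big(\frac x{2t}\Big).
\end{equation}

The operator $\F$ is unitary on $L^2(\mu)$, and $|E_k(-i\xi,x)|\le1$ by \cite{R2}. Hence its norm from $L^p(\mu)$ to $L^{p'}(\mu)$ is at most $1$ for $1\le p\le2$. Since $\F$ fixes $e^{-|x|^2/2}$, this norm is at least
\[
B_p^N,\qquad B_p=\Big(p^{1/p}\big/p'^{\,1/p'}\Big)^{1/2}.
\]
For $1<p<2$ one has $B_p<1$, and the problem is to find the true value.

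In the free case $k=0$ the value is $B_p^N$. Babenko \cite{Ba} proved this for even $p'$, and Beckner \cite{Be} for all $p$. Beckner's formulation, as a bound for the Hermite semigroup at complex time, was developed by Weissler \cite{We}, Epperson \cite{Ep} and Janson \cite{Ja}. Lieb \cite{Li} treated general Gaussian kernels. The proofs for general $p$ rely on the addition of independent variables, or on rotations of $\R^n\times\R^n$.

When the numbers $2k_\alpha$ are the root multiplicities of a symmetric space, $\F$ acts on invariant functions as the radial part of a Euclidean Fourier transform (see \cite{dJ2}), and Beckner's theorem applies. In type $A_{n-1}$ with $n\ge4$ this happens only for $\beta=1,2,4$. For other multiplicities the closest works are those of Fitouhi \cite{Fi} on the Hankel transform and of Bouzeffour \cite{Bo} on the Dunkl transform. We know them only indirectly, and understand them as extensions of Babenko's result for even $p'$. The rank one inequality is sometimes quoted for all $p$. We give a complete proof of it, but the main contribution of this paper is in higher rank. There, pointwise bounds for $E_k$ have recently progressed (see \cite{RdJ,La}), but they do not identify the norm. To our knowledge the norm was not known, for general $p$, for any continuous family of multiplicities on an irreducible root system of rank at least two.

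Our approach resembles the method by which Fanelli, Felli, Fontelos and Primo \cite{FFFP} solved Schr\"odinger equations with critical potentials. They pass to a harmonic oscillator, separate an angular operator which commutes with it, and are left with Laguerre expansions of arbitrary real order. Summing these produces a Bessel kernel. We go in the opposite direction, from the kernel to the oscillator, and we repeat the separation of variables until only one-dimensional oscillators remain.

For $z\in\C$ and an invariant polynomial $P$, let
\[
T_zP(x)=\big(e^{(1-z^2)\Delta_k/2}P\big)(zx).
\]
This is $z^{\mathcal N}P$, where $\mathcal N=-\Delta_k+x\cdot\nabla$ is conjugate to $-\Delta_k+|x|^2/4-N/2$. The one-dimensional instances are
\[
M_zP(a)=\big(e^{(1-z^2)\partial_a^2/2}P\big)(za),\qquad
L^{(d)}_zP(y)=\big(e^{(1-z^2)\B_d/2}P\big)(z^2y),
\]
where $d>0$ and $\B_d=4y\partial_y^2+2d\partial_y$. Their natural measures are the standard Gaussian law and the law $\chi^2_d$, with density proportional to $y^{d/2-1}e^{-y/2}$. The operator $L_z^{(d)}$ multiplies the Laguerre polynomial of degree $j$ and order $d/2-1$, in the variable $y/2$, by $z^{2j}$. It is the radial oscillator flow of \cite{FFFP} at complex time.

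To separate variables we have to add angles. We use the following three families of spaces $\sX$, for parameters $\beta,\kappa>0$.
\[
\begin{array}{c|c|c|c|c}
\sX&\text{chamber}&I&\lambda_i&\Delta_k\text{ and }\gamma\\ \hline
\sA_n,\ n\ge1&x_1>\dots>x_n&\{1,\dots,n\}&x_i&A_{n-1},\ \beta\\
\sR_n,\ n\ge1&x_1>\dots>x_n>0&\{1,\dots,n\}&x_i^2&B_n,\ (\beta,\kappa)\\
\sL_n,\ n\ge0&x_1>\dots>x_n>0&\{0,\dots,n\}&x_i^2,\ \lambda_0=0&B_n,\ (\beta,\kappa+\beta)
\end{array}
\]
A point of $\sX$ is a pair $(x,w)$, with $x$ in the chamber, $w\in(0,\infty)^I$ and $\sum w_i=1$. Put $\beta_i=\beta$ for $i\ge1$, and $\beta_0=\kappa$. The probability $\mathbb P_\sX$ is the product of $\gamma$, normalized on the chamber, and of the Dirichlet law with density proportional to $\prod w_i^{\beta_i/2-1}$.

On functions of $x$ and $y\in(0,\infty)^I$ define
\begin{gather}
\D_\sX=\Delta_k+\sum_{i<j\text{ in }I}g_{ij}\K_{ij},\label{D}\\
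\K_{ij}=2y_iy_j(\partial_{y_i}-\partial_{y_j})^2+(\beta_iy_j-\beta_jy_i)(\partial_{y_i}-\partial_{y_j}).\notag
\end{gather}
Here $g_{ij}=(\lambda_i-\lambda_j)^{-2}$ for $\sA_n$, and $g_{ij}=2(\lambda_i+\lambda_j)(\lambda_i-\lambda_j)^{-2}$ otherwise. The operator $\D_\sX$ commutes with dilations of $y$ and is tangent to the level sets of $\sum y_i$. So it also acts on $\sX$, with $y=w$. Let $\widehat\Pol(\sX)$ be the unital complex algebra generated by
\[
\sum_{i\ge1}\lambda_i^j\quad(j\ge1),\qquad \sum_{i\in I}y_i\lambda_i^j\quad(j\ge0),
\]
and let $\Pol(\sX)$ be its restriction to $\sX$. We shall see that $\D_\sX$ preserves these algebras. It lowers the degree in $x$ by two, so we can define
\[
T_z^\sX f(x,w)=\big(e^{(1-z^2)\D_\sX/2}f\big)(zx,w),\qquad f\in\Pol(\sX).
\]
On invariant polynomials, which do not depend on $w$, this is $T_z$.

Every space other than $\sA_1=\R$ and the one-point space $\sL_0$ has a \emph{predecessor} $\sX'$:
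\[
\sA_n'=\sA_{n-1},\qquad \sR_n'=\sL_{n-1},\qquad \sL_n'=\sR_n.
\]
Objects attached to $\sX'$ carry a prime. We introduce coordinates $(a,x',y)$ on $\sX$, with $a\in\R$, $x'$ in the chamber of $\sX'$ and $y\in(0,\infty)^{I'}$, through the following identity of rational functions of $t$:
\begin{equation}\label{coord}
\sum_{i\in I}\frac{w_i}{t-\lambda_i}=
\begin{cases}
\Big(t-a-\dfrac12\displaystyle\sum_{j\in I'}\frac{y_j}{t-\lambda_j'}\Big)^{-1}&\text{for }\sA_n,\\[10pt]
\dfrac1t\Big(1-\displaystyle\sum_{j\in I'}\frac{y_j}{t-\lambda_j'}\Big)^{-1}&\text{for }\sR_n,\ \sL_n.
\end{cases}
\end{equation}
For $\sR_n$ and $\sL_n$ there is no variable $a$, and everything referring to it is to be omitted.

\begin{Theorem}[Representation formula]\label{thm:rep}
Let $\beta,\kappa>0$, let $z\in\C$, and let $\sX$ have a predecessor. Under $\mathbb P_\sX$ the variables $a$, $x'$ and $y_j$ $(j\in I')$ are independent, with standard Gaussian law, law $\gamma'$, and laws $\chi^2_{\beta_j'}$. Moreover $\Pol(\sX)\subset\C[a]\otimes\widehat\Pol(\sX')$, and on $\Pol(\sX)$
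\begin{equation}\label{rep}
T_z^\sX=\Big(M_z\otimes\bigotimes_{j\in I'}L_z^{(\beta_j')}\Big)\circ T_z^{\sX'}.
\end{equation}
Here $T_z^{\sX'}$ acts on $(x',y/\sigma)$, with $a$ and $\sigma=\sum y_j$ fixed. The tensor product acts on $(a,y)$, with $x'$ fixed.
\end{Theorem}

\begin{remark}
For $\beta=1,2$ and $\kappa/\beta$ an integer, formula \eqref{rep} says that the Fourier transform of a function of a matrix can be taken one row or column at a time. For general parameters there is no such matrix. The assertion on $\mathbb P_\sX$ is then a form of the tridiagonal and bidiagonal models of Dumitriu and Edelman \cite{DE}.

In type $A$, diffusions of the kind \eqref{D} occur in the work of Adler, Nordenstam and van Moerbeke \cite{ANM} on consecutive minors, and of Bourgade and Yau \cite{BY} on eigenvectors. The commutation property of $\K_{ij}$ that we use is the $\mathfrak{sl}_2$ symmetry of \cite{GKRV}.
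\end{remark}

Let $1<p\le q<\infty$ and $z\in\C$. The condition for contractivity in the Gaussian case is
\begin{equation}\label{W}
|zv|^2+(q-2)(\Re zv)^2\le|v|^2+(p-2)(\Re v)^2\qquad\text{for all }v\in\C.
\end{equation}
Formula \eqref{rep} lets us extend it to root systems.

\begin{Theorem}[Complex hypercontractivity]\label{thm:hyp}
Let the root system be of type $A$, $B$ or $D$, with $\beta\ge1$ and, in type $B$, $\kappa\ge1$. If $1<p\le q<\infty$ and \eqref{W} holds, then
\[
\|T_zP\|_{L^q(\gamma)}\le\|P\|_{L^p(\gamma)}
\]
for every complex $W$-invariant polynomial $P$.
\end{Theorem}

In type $A$ condition \eqref{W} is also necessary, because $T_z$ reduces to $M_z$ on functions of $x_1+\dots+x_n$.

\subsection{Application 1: the Hausdorff--Young inequality}
The following is our main result.

\begin{Theorem}[Sharp Hausdorff--Young inequality]\label{thm:HY}
Let the root system be of type $A$, $B$ or $D$. Assume $k_{e_i\pm e_j}\ge\frac12$ and, in type $B$, $k_{e_i}\ge0$. Then, for $1\le p\le2$ and every $W$-invariant $f\in L^p(\mu)$,
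\begin{equation}\label{HY}
\|\F f\|_{L^{p'}(\mu)}\le\bigg(\frac{p^{1/p}}{p'^{\,1/p'}}\bigg)^{N/2}\|f\|_{L^p(\mu)}.
\end{equation}
Equality holds for $f(x)=e^{-c|x|^2}$, $c>0$.
\end{Theorem}

\begin{remark}\label{rem:range}
For $B_1$, the theorem covers the Hankel transforms of all real orders $\kappa/2-1\ge-\frac12$. This range is optimal. If $0<\kappa<1$ and $p<2$, the asymptotics of Bessel functions show that $\|\F f\|_{p'}/\|f\|_p\ge cR^{(1-\kappa)(1/p-1/2)}$ for the indicator function $f$ of $\{R\le|x|\le R+1\}$, with $R$ large.

For the same reason our method, which uses $L_z^{(\beta)}$, stops at $\beta=1$. We do not decide the case $0<\beta<1$, nor that of non-invariant functions, nor that of the other root systems.
\end{remark}

\subsection{Application 2: optimal time decay and uncertainty}
Write $h(f)=-\int|f|^2\log|f|^2\,d\mu$.

\begin{Corollary}\label{cor}
Under the assumptions of Theorem \ref{thm:HY}, the following hold.
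\begin{itemize}
\item[i)] For $1\le p\le2$ and $t\ne0$, the norm of $e^{it\Delta_k}$ from the invariant functions of $L^p(\mu)$ to $L^{p'}(\mu)$ equals $B_p^N\,|2t|^{-N(\frac1p-\frac12)}$.
\item[ii)] Every invariant Schwartz function with $\|f\|_{L^2(\mu)}=1$ satisfies
\[
h(f)+h(\F f)\ge N(1-\log2),
\]
with equality for the normalized Gaussians $Ce^{-c|x|^2}$, $c>0$.
\end{itemize}
\end{Corollary}

Section \ref{sec:setting} collects the tools we quote and describes the coordinates \eqref{coord}. Section \ref{sec:D} studies $\D_\sX$, and Section \ref{sec:rep} contains the proof of Theorem \ref{thm:rep}. Theorem \ref{thm:hyp} is proved in Section \ref{sec:hyp}, and the applications in Section \ref{sec:HY}.

\section{Functional setting}\label{sec:setting}

We use the following known facts.

\smallskip\noindent(a) \emph{The Gaussian theorem} \cite{Ep,Ja}. For $1<p\le q<\infty$, the operator $M_z$ is a contraction on polynomials, from $L^p$ to $L^q$ of the standard Gaussian law, if and only if \eqref{W} holds.

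\smallskip\noindent(b) \emph{Tensorization} \cite{Be}. For $p\le q$, Minkowski's inequality gives $\|g\|_{L^q_\xi L^p_\eta}\le\|g\|_{L^p_\eta L^q_\xi}$, where the outer norm is written first. In particular, tensor products of $L^p\to L^q$ contractions are contractions.

\smallskip\noindent(c) \emph{The heat kernel} \cite{R1}. For an invariant polynomial $P$, $t>0$ and $x\in\C^n$,
\begin{equation}\label{heat}
e^{t\Delta_k/2}P(x)=t^{-N/2}\int e^{-(x\cdot x+|\xi|^2)/2t}E_k(x/t,\xi)P(\xi)\,d\mu(\xi).
\end{equation}
(Both sides are entire in $x$, so the formula extends from real $x$.)

\smallskip
We next check that \eqref{coord} defines coordinates.

\begin{Lemma}\label{l:coord}
Identity \eqref{coord} defines a diffeomorphism $(x,w)\mapsto(a,x',y)$ onto the set described above, independent of $\beta$ and $\kappa$. The dilation $x\mapsto sx$, $s>0$, becomes $(a,x',y)\mapsto(sa,sx',s^2y)$. Moreover,
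\begin{equation}\label{prod}
\prod_{i=1}^n\lambda_i=y_0\prod_{j=1}^{n-1}\lambda_j'\ \text{ on }\sR_n,\qquad
w_0\prod_{i=1}^n\lambda_i=\prod_{j=1}^n\lambda_j'\ \text{ on }\sL_n.
\end{equation}
\end{Lemma}

\begin{proof}
The left side $G$ of \eqref{coord} decreases between its poles, and $tG(t)\to1$ at infinity. Its zeros are therefore simple, one between each two consecutive poles, and $1/G$ has negative residues there. In the case $\sR_n$ we have $G(0)<0$, so $1/(tG)$ has one more pole, at $0$, with negative residue. In the case $\sL_n$ it is regular at $0$. The partial fraction expansion of $1/G$, or of $1/(tG)$, now determines $(a,x',y)$, with $y_j>0$.

Conversely, the expression $\Psi$ in parentheses in \eqref{coord} increases between its poles. It has one simple zero between each two consecutive poles, one to the right of all of them and, for $\sA_n$, one to the left. These zeros are $\lambda_1,\dots,\lambda_n$. The residues of the right side of \eqref{coord} are positive and add up to one. Both maps are smooth because all zeros are simple.

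The scaling is read off from \eqref{coord}. Finally, for $\sR_n$ and $\sL_n$ we have $\Psi(t)=\prod_{i\ge1}(t-\lambda_i)/\prod_{j\in I'}(t-\lambda_j')$. Letting $t\to0$ gives \eqref{prod}.
\end{proof}

We call $(\beta,\kappa)$ \emph{geometric} if $\beta\in\{1,2\}$ and $\kappa=\beta\ell$ for an integer $\ell\ge1$. In that case let $\mathbb F=\R$ if $\beta=1$, and $\mathbb F=\C$ if $\beta=2$. We attach to each space a Euclidean space of matrices $X$ over $\mathbb F$, with the Hilbert--Schmidt norm, and a Hermitian matrix $S$:
\[
\begin{array}{c|c|c|c}
\sX&X&S&\text{block form}\\ \hline
\sA_n&n\times n\text{ Hermitian}&X&\begin{pmatrix}a&v^*/\sqrt2\\v/\sqrt2&X'\end{pmatrix}\\[10pt]
\sR_n&(n+\ell-1)\times n&X^*X&\begin{pmatrix}v&X'\end{pmatrix}\\[4pt]
\sL_n&(n+\ell)\times n&XX^*&\begin{pmatrix}v^*\\X'\end{pmatrix}
\end{array}
\]
The symmetry group is the orthogonal or unitary group acting by conjugation in the first case. In the other two it is the product of two such groups, acting on the left and on the right.

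A generic pair $(X,v)$, with $v$ in the space on which $S$ acts, determines a point $(x,y)$. The $x_i$ are the eigenvalues of $X$ for $\sA_n$, and its singular values otherwise. The $\lambda_i$, $i\in I$, are then the distinct eigenvalues of $S$, and $y_i$ is the squared length of the projection of $v$ on the $i$-th eigenspace. This eigenspace has real dimension $\beta_i$. All points $(x,y)$ arise in this way. The generators of $\widehat\Pol(\sX)$ become $\operatorname{tr}S^j$ and $v^*S^jv$. By the first fundamental theorem of invariant theory (see \cite{Pr}),
\begin{equation}\label{FFT}
\widehat\Pol(\sX)\text{ is the algebra of all invariant polynomials in }(X,v).
\end{equation}

In each block form the splitting is orthogonal, and $X'$ belongs to the matrix space of $\sX'$. Let $(x,w)$ be determined by $(X,e_1)$, and $(x',y)$ by $(X',v)$. Then Schur's complement formula for $e_1^*(t-S)^{-1}e_1$ is exactly \eqref{coord}. In the rectangular cases this uses the identity $t-\sum y_j-\sum\lambda_j'y_j/(t-\lambda_j')=t\Psi(t)$.

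\section{The operator $\D_\sX$}\label{sec:D}

\begin{Lemma}\label{l:flat}
For geometric parameters, the flat Laplacian in $X$, with $v$ fixed, acts on smooth functions of $(x,y)$ as $\D_\sX$.
\end{Lemma}

\begin{proof}
By invariance we may suppose that $X$ is diagonal, with entries $x_i$. We add the second derivatives at $h=0$ along the lines $X+hE$, where $E$ runs through an orthonormal basis. Let $E_{ij}$ be the matrix units, and let $\iota$ run through the basis $\{1\}$ or $\{1,\sqrt{-1}\}$ of $\mathbb F$. The directions $E_{ii}$ contribute $\sum\partial_{x_i}^2$.

For $E=(\iota E_{ij}+\bar\iota E_{ji})/\sqrt2$ we diagonalize a $2\times2$ block. Up to $O(h^3)$, the numbers $x_i$ and $x_j$ move by $\pm h^2/(2(x_i-x_j))$, and the eigenvectors turn by the angle $\theta=h/(\sqrt2(x_i-x_j))$. Hence $y_i+y_j$ is unchanged, while $y_i$ becomes
\[
y_i+2\theta\Re(\bar v_i\iota v_j)+\theta^2(y_j-y_i)+O(h^3).
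\]
Since $\sum_\iota(\Re\bar v_i\iota v_j)^2=y_iy_j$, these $\beta$ directions contribute
\begin{equation}\label{pair}
\beta\,\frac{\partial_{x_i}-\partial_{x_j}}{x_i-x_j}+\frac{\K_{ij}}{(x_i-x_j)^2}.
\end{equation}
This proves the lemma for $\sA_n$.

For rectangular matrices the same directions occur, with the same contribution. The directions $(\iota E_{ij}-\bar\iota E_{ji})/\sqrt2$ reduce to them after changing the sign of the $j$-th column. They give \eqref{pair} with $x_j$ replaced by $-x_j$. Note that $(x_i-x_j)^{-2}+(x_i+x_j)^{-2}=g_{ij}$.

There remain the directions $\iota E_{lj}$ with $l>n$ and, if $\beta=2$, the directions $\sqrt{-1}E_{jj}$. Each replaces $x_j$ by $(x_j^2+h^2)^{1/2}$, and so contributes $x_j^{-1}\partial_{x_j}$. For each $j$ there are $\kappa-1$ of them for $\sR_n$, and $\kappa+\beta-1$ for $\sL_n$. They leave $y$ unchanged, with one exception. For $\sL_n$, the direction $\iota E_{lj}$ turns the eigenvectors $e_j,e_l$ of $S$ by the angle $h/x_j+O(h^3)$. Summing over $\iota$ and the $\ell$ values of $l$, the same computation as above gives
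\[
\frac1{x_j^2}\Big[4y_0y_j(\partial_{y_j}-\partial_{y_0})^2+2(\beta y_0-\kappa y_j)(\partial_{y_j}-\partial_{y_0})\Big]=g_{0j}\K_{0j}.\qedhere
\]
\end{proof}

Let $\B_\sX=\sum_{i\in I}\B_{\beta_i}$, where the $i$-th term acts on $y_i$. For geometric parameters this is the flat Laplacian in $v$, with $X$ fixed.

The passage to real parameters rests on a simple observation. The coefficients of $\D_\sX$ and $\B_\sX$ are affine functions of $(\beta,\kappa)$, and the geometric points $(1,1)$, $(1,2)$, $(2,2)$ are affinely independent. Hence every \emph{linear} relation between these operators that holds at the geometric points holds for all parameters. Commutation is not a linear relation, and we prove it directly.

\begin{Lemma}\label{l:comm}
For all $\beta,\kappa>0$, the operators $\D_\sX$ and $\B_\sX$ preserve $\widehat\Pol(\sX)$ and commute.
\end{Lemma}

\begin{proof}
For geometric parameters they preserve the algebra, by \eqref{FFT} and Lemma \ref{l:flat}. The algebra does not depend on the parameters, and in general each operator is an affine combination of geometric ones. This proves the first claim.

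The operator $\B_\sX$ commutes with $\Delta_k$ and with $g_{ij}$, which involve only $x$. Write $y_i=s\eta$ and $y_j=s(1-\eta)$. Then
\begin{gather*}
\K_{ij}=2\eta(1-\eta)\partial_\eta^2+\big(\beta_i(1-\eta)-\beta_j\eta\big)\partial_\eta,\\
\B_{\beta_i}+\B_{\beta_j}=4s\partial_s^2+2(\beta_i+\beta_j)\partial_s+\frac2s\,\K_{ij}.
\end{gather*}
Thus $\K_{ij}$ is the angular part of $\B_{\beta_i}+\B_{\beta_j}$ and commutes with it. It obviously commutes with the other terms of $\B_\sX$.
\end{proof}

\begin{Proposition}\label{p:split}
For all $\beta,\kappa>0$, in the coordinates $(a,x',y)$,
\begin{equation}\label{split}
\D_\sX=\partial_a^2+\B_{\sX'}+\D_{\sX'}.
\end{equation}
\end{Proposition}

\begin{proof}
For geometric parameters, the flat Laplacian in $X$ is the sum of the flat Laplacians in $a$, $v$ and $X'$. Applying Lemma \ref{l:flat} to $(X,e_1)$ and to $(X',v)$ gives \eqref{split}. Both sides are affine in $(\beta,\kappa)$, and the change of variables does not depend on these parameters.
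\end{proof}

\section{Proof of Theorem \ref{thm:rep}}\label{sec:rep}

We begin with the measures. Suppose that the parameters are geometric, and let $X$ be a standard Gaussian matrix. By the Weyl integration formula and invariance, the point $(x,w)$ determined by $(X,e_1)$ has law $\mathbb P_\sX$. The blocks $a$, $v$, $X'$ are independent standard Gaussians, so $(a,x',y)$ has the product law in the statement.

For general parameters, transport $\mathbb P_\sX$ by the diffeomorphism of Lemma \ref{l:coord}, and divide its density by that of the product law. The logarithm of the quotient has the form
\[
\varphi_0+\beta\varphi_1+\kappa\varphi_2+C(\beta,\kappa),
\]
where the functions $\varphi_i$ do not depend on the parameters. It is a constant function for three affinely independent values of $(\beta,\kappa)$. Hence each $\varphi_i$ is constant. The two measures are therefore proportional, and they are equal because both have mass one.

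Next let $f\in\Pol(\sX)$. In the matrix model with $\beta=\kappa=1$, $f$ is a polynomial in $(a,v,X')$, invariant under the symmetry group of $\sX'$. By \eqref{FFT} it belongs to $\C[a]\otimes\widehat\Pol(\sX')$. This inclusion does not involve the parameters.

The algebra $\C[a]\otimes\widehat\Pol(\sX')$ is graded by the three degrees $d_a$, $d_y$, $d_{x'}$ of homogeneity in $a$, $y$, $x'$. By Lemma \ref{l:coord}, the degree in $x$ is $d_a+2d_y+d_{x'}$. By Lemma \ref{l:comm}, the three terms of \eqref{split} preserve this algebra and commute. Each lowers its own degree and preserves the other two. With $c=(1-z^2)/2$ we conclude that
\begin{align*}
T_z^\sX&=z^{d_a+2d_y+d_{x'}}\,e^{c\partial_a^2}\,e^{c\B_{\sX'}}\,e^{c\D_{\sX'}}\\
&=\big(z^{d_a}e^{c\partial_a^2}\big)\big(z^{2d_y}e^{c\B_{\sX'}}\big)\big(z^{d_{x'}}e^{c\D_{\sX'}}\big),
\end{align*}
all the exponential series being finite. For fixed $a$ and $\sigma$, the function $(x',w')\mapsto f(a,x',\sigma w')$ lies in $\Pol(\sX')$, and the last factor acts on it as $T_z^{\sX'}$. For fixed $x'$, the first two factors act on polynomials in $(a,y)$ as the tensor product in \eqref{rep}. \qed

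\section{Proof of Theorem \ref{thm:hyp}}\label{sec:hyp}

Throughout this section $1<p\le q<\infty$ and \eqref{W} holds. Adding \eqref{W} for $v=1$ and $v=\sqrt{-1}$ gives $q|z|^2\le p$. In particular $|z|\le1$.

\subsection{The radial oscillator}

\begin{Proposition}\label{p:one}
For every real $d\ge1$ and every polynomial $P$,
\[
\|L_z^{(d)}P\|_{L^q(\chi^2_d)}\le\|P\|_{L^p(\chi^2_d)}.
\]
\end{Proposition}

We adapt Janson's flow \cite{Ja} (see also \cite{IV}). For radial functions that flow involves only two lengths and one angle. The law of this angle makes sense in any real dimension $d>1$, as in Kingman's work \cite{Ki}.

\begin{proof}
For $d=1$ this is fact (a), applied to even polynomials. Let $d>1$.

\emph{Step 1: two Laplacians.} We use variables $r,\rho>0$ and $\eta\in[-1,1]$. Let $\tau=\sqrt{1-\eta^2}$, and let $\vartheta$ be the probability measure proportional to $\tau^{d-3}d\eta$. The operator $\Lambda=\tau^2\partial_\eta^2-(d-1)\eta\partial_\eta$ satisfies $\tau^{d-3}\Lambda\varphi=(\tau^{d-1}\varphi')'$. Hence
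\begin{equation}\label{mean}
\int\Lambda\varphi\,d\vartheta=0,\qquad\varphi\in C^2[-1,1].
\end{equation}
Put
\[
\Delta_r=\partial_r^2+\frac{d-1}r\partial_r+\frac\Lambda{r^2},\qquad \nabla_r=\Big(\partial_r,\frac\tau r\partial_\eta\Big),
\]
and define $\Delta_\rho$, $\nabla_\rho$ in the same way. These pairs obey the usual chain rule for a Laplacian and its gradient.

For $\zeta=r^2+2zr\rho\eta+z^2\rho^2$ we compute
\begin{gather*}
\nabla_r\zeta=2(r+z\rho\eta,\ z\rho\tau),\qquad
\nabla_\rho\zeta=z\,O\,\nabla_r\zeta,\qquad O=\begin{pmatrix}\eta&\tau\\\tau&-\eta\end{pmatrix},\\
\nabla_r\zeta\cdot\nabla_r\zeta=4\zeta,\qquad\Delta_r\zeta=2d,\qquad\Delta_\rho\zeta=2dz^2.
\end{gather*}
The dot product here is bilinear, and the matrix $O$ is real orthogonal. So, for every polynomial $G$,
\[
\Delta_r[G(\zeta)]=(\B_dG)(\zeta),\qquad \Delta_\rho[G(\zeta)]=z^2(\B_dG)(\zeta).
\]
For $0\le s\le1$ define $F=\big(e^{(1-s)(1-z^2)\B_d/2}P\big)(\zeta)$. Then
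\begin{equation}\label{F}
\big(\partial_s+\tfrac12\Delta_r-\tfrac12\Delta_\rho\big)F=0,\qquad\nabla_\rho F=z\,O\,V,\quad\text{where }V=\nabla_rF.
\end{equation}

\emph{Step 2: the flow.} Let $\nu_s$ be the law of $\sqrt{sY}$, where $Y$ has law $\chi^2_d$. If $\varphi\in C^2[0,\infty)$ and its first two derivatives grow at most polynomially, integration by parts gives
\begin{equation}\label{nu}
\frac d{ds}\int\varphi\,d\nu_s=\frac12\int\Big(\varphi''+\frac{d-1}r\varphi'\Big)d\nu_s,\qquad s>0.
\end{equation}
Let $\mathbb E$ denote integration against $d\nu_{1-s}(\rho)\,d\vartheta(\eta)$. Fix $\varepsilon>0$ and set
\[
H=|F|^2+\varepsilon,\qquad\psi=H^{q/2},\qquad\Phi(s,r)=\mathbb E\psi,\qquad J(s)=\int\Phi^{p/q}\,d\nu_s(r).
\]
The function $\psi$ is smooth, bounded below by $\varepsilon^{q/2}$, and its derivatives grow polynomially. Therefore $J$ is continuous on $[0,1]$, and we may differentiate under the integrals for $0<s<1$. At the endpoints,
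\[
J(0)=\Big(\int\big(|L_z^{(d)}P|^2+\varepsilon\big)^{q/2}d\chi^2_d\Big)^{p/q},\qquad
J(1)=\int\big(|P|^2+\varepsilon\big)^{p/2}d\chi^2_d.
\]
It suffices to prove $J'\ge0$ and to let $\varepsilon\to0$.

By \eqref{mean} and \eqref{nu},
\[
\partial_s\Phi=\mathbb E\big(\partial_s\psi-\tfrac12\Delta_\rho\psi\big),\qquad
\Big(\partial_r^2+\frac{d-1}r\partial_r\Big)\Phi=\mathbb E\Delta_r\psi.
\]
(The term $\rho^{-2}\Lambda\psi$ is $O(1/\rho)$ near $\rho=0$, hence integrable.) Using \eqref{nu} again, we obtain
\begin{equation}\label{Jprime}
J'=\frac pq\int\Phi^{\frac pq-1}\bigg\{\mathbb E\big(\partial_s+\tfrac12\Delta_r-\tfrac12\Delta_\rho\big)\psi-\frac{q-p}{2q}\,\frac{(\partial_r\Phi)^2}\Phi\bigg\}d\nu_s.
\end{equation}

\emph{Step 3: the sign.} For $U\in\C^2$ and $m\in\{p,q\}$, write
\[
Q_m(U)=|U|^2+(m-2)H^{-1}|\Re(\overline FU)|^2.
\]
This form is invariant under $O$. The chain rule and \eqref{F} give
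\[
\big(\partial_s+\tfrac12\Delta_r-\tfrac12\Delta_\rho\big)\psi=\frac q2H^{\frac q2-1}\big[Q_q(V)-Q_q(zV)\big].
\]
Also $\partial_r\Phi=q\,\mathbb E\big[H^{q/2-1}\Re(\overline F\partial_rF)\big]$. By the Cauchy--Schwarz inequality,
\[
(\partial_r\Phi)^2\le q^2\,\Phi\;\mathbb E\big[H^{\frac q2-2}|\Re(\overline FV)|^2\big].
\]
The braces in \eqref{Jprime} are therefore at least
\[
\frac q2\,\mathbb E\Big[H^{\frac q2-1}\big(Q_p(V)-Q_q(zV)\big)\Big].
\]
Write $\overline F=|F|e^{i\phi}$ and $\delta=|F|^2/H\in[0,1)$. Then
\[
Q_m(U)=(1-\delta)|U|^2+\delta\big(|U|^2+(m-2)|\Re(e^{i\phi}U)|^2\big).
\]
The bound $|z|\le1$, together with \eqref{W} applied to each component of $e^{i\phi}V$, gives $Q_q(zV)\le Q_p(V)$. Thus $J'\ge0$.
\end{proof}

\subsection{Types $A$ and $B$}\label{ss:AB}
Let $\beta,\kappa\ge1$. We prove, by induction along the chain of predecessors, that
\begin{equation}\label{ind}
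\|T_z^\sX f\|_{L^q(\mathbb P_\sX)}\le\|f\|_{L^p(\mathbb P_\sX)},\qquad f\in\Pol(\sX).
\end{equation}
For $\sL_0$ there is nothing to prove, and for $\sA_1$ this is fact (a).

Assume \eqref{ind} for $\sX'$. Write $y=\sigma w'$ with $\sigma=\sum y_j$. Since the $y_j$ are independent $\chi^2$ variables, $\sigma$ and $w'$ are independent, and $w'$ has the Dirichlet law. By Theorem \ref{thm:rep}, the four variables $a$, $\sigma$, $x'$, $w'$ are independent, and $(x',w')$ has law $\mathbb P_{\sX'}$. Put $g=T_z^{\sX'}f$. Then
\begin{equation}\label{chain}
\begin{aligned}
\|T_z^\sX f\|_{L^q}&\le\|g\|_{L^q_{x'}L^p_{a,\sigma}L^p_{w'}}
\le\|g\|_{L^q_{x'}L^p_{a,\sigma}L^q_{w'}}\\
&\le\|g\|_{L^p_{a,\sigma}L^q_{x',w'}}\le\|f\|_{L^p}.
\end{aligned}
\end{equation}
The first inequality follows from \eqref{rep} with $x'$ fixed. By (a), (b) and Proposition \ref{p:one}, the tensor product in \eqref{rep} is a contraction in the variables $(a,y)$, since every $\beta_j'\ge1$. The second is H\"older's inequality for the probability law of $w'$. The third is Minkowski's inequality. The fourth is the induction hypothesis, with $(a,\sigma)$ fixed.

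Both factors of \eqref{rep} act on the angle $w'$, so \eqref{rep} is not a tensor product. The second inequality is what makes this overlap harmless.

Restricting \eqref{ind} to invariant polynomials, for $\sX=\sA_n$ and $\sX=\sR_n$, proves the theorem in types $A$ and $B$.

\subsection{Type $D$}
A $W(D_n)$-invariant polynomial has a unique expression $P_0+\pi P_1$, where $\pi=x_1\cdots x_n$ and $P_0,P_1$ are $W(B_n)$-invariant. Denote by a superscript $[\kappa]$ the operators of type $B$ with parameter $\kappa$. The operator $\Delta_k$ of type $D$ coincides with $\Delta_k^{[1]}$, and it annihilates $\pi$. Hence $\Delta_k(\pi P_1)=\pi\Delta_k^{[3]}P_1$, and
\begin{equation}\label{TD}
T_z(P_0+\pi P_1)=T_z^{[1]}P_0+z^n\pi\,T_z^{[3]}P_1.
\end{equation}
Under $\gamma$, the ordered absolute values of the $x_i$ have the law of type $B$ with $\kappa=1$. The sign $\epsilon$ of $\pi$ is uniform and independent of them.

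Accordingly, for $\sX=\sR_n$ or $\sL_n$ with $n\ge1$, we give $\sX\times\{\pm1\}$ the product of $\mathbb P_\sX$, with $\kappa=1$, and the uniform law of $\epsilon$. Put
\[
\pi_{\sR_n}=\epsilon\,x_1\cdots x_n,\qquad\pi_{\sL_n}=\epsilon\sqrt{w_0}\,x_1\cdots x_n.
\]
For $f_0,f_1\in\Pol(\sX)$ define
\[
\widetilde T_z^\sX(f_0+\pi_\sX f_1)=T_z^{\sX,[1]}f_0+z^n\pi_\sX\,T_z^{\sX,[3]}f_1.
\]
By \eqref{TD}, it suffices to show that $\widetilde T_z^\sX$ is an $L^p\to L^q$ contraction. We use the rank one case of \eqref{TD}, which is
\begin{equation}\label{odd}
M_z\big(G_0(b^2)+b\,G_1(b^2)\big)=(L_z^{(1)}G_0)(b^2)+zb\,(L_z^{(3)}G_1)(b^2).
\end{equation}
It shows that $\widetilde T_z^{\sR_1}=M_z$, which starts the induction. In the two inductive steps we apply \eqref{rep} with $\kappa=1$ to $f_0$, and with $\kappa=3$ to $f_1$.

If $\sX=\sL_n$, then \eqref{prod} gives $\pi_\sX=\pi_{\sX'}$, a function of $(x',\epsilon)$. All the $\beta_j'$ equal $\beta$. Therefore
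\[
\widetilde T_z^\sX=\Big(\bigotimes_{j=1}^nL_z^{(\beta)}\Big)\circ\widetilde T_z^{\sX'},
\]
and \eqref{chain} applies with $(x',\epsilon)$ in place of $x'$.

If $\sX=\sR_n$ with $n\ge2$, let $b=\epsilon\sqrt{y_0}$, which is a standard Gaussian variable. By \eqref{prod},
\[
\pi_\sX=b\,x_1'\cdots x_{n-1}'=\sqrt\sigma\,\pi_{\sX'}.
\]
Together with \eqref{odd} this gives
\[
\widetilde T_z^\sX=\Big(M_z\otimes\bigotimes_{j=1}^{n-1}L_z^{(\beta)}\Big)\circ\widetilde T_z^{\sX'},
\]
where $M_z$ now acts on $b$. Then \eqref{chain} applies with $(w',\epsilon)$ in place of $w'$. This completes the proof of Theorem \ref{thm:hyp}. \qed

\section{Proof of Theorem \ref{thm:HY} and Corollary \ref{cor}}\label{sec:HY}

The case $p=1$ of \eqref{HY} follows from $|E_k(-i\xi,x)|\le1$. Let $1<p\le2$, $q=p'$ and $z=i\sqrt{p-1}$. Since $(p-1)(q-1)=1$, both sides of \eqref{W} equal $(p-1)(\Re v)^2+(\operatorname{Im}v)^2$. So Theorem \ref{thm:hyp} applies.

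Let $P$ be an invariant polynomial and $f=Pe^{-|x|^2/2p}$. We have
\[
1-z^2=p,\qquad -\frac{z^2}p=\frac1q,\qquad \frac zp=\frac i{\sqrt{pq}}.
\]
Formula \eqref{heat}, with $t=p$ and evaluated at $zx$, therefore reads
\[
T_zP(x)=p^{-N/2}\,e^{|x|^2/2q}\,\F f\Big(-\frac x{\sqrt{pq}}\Big).
\]
The measure $\mu$ is even and homogeneous of degree $N$. Hence
\[
\|T_zP\|_{L^q(\gamma)}=p^{-\frac N2}(pq)^{\frac N{2q}}\|\F f\|_{L^q(\mu)}=B_p^{-N}\|\F f\|_{L^q(\mu)}.
\]
Also $\|P\|_{L^p(\gamma)}=\|f\|_{L^p(\mu)}$. This proves \eqref{HY} for such $f$.

Polynomials are dense in $L^p(\gamma)$, because $\gamma$ has exponential moments. Averaging over $W$, we see that the functions $f$ above are dense among the invariant functions of $L^p(\mu)$. Since $\F:L^p(\mu)\to L^q(\mu)$ is continuous, \eqref{HY} follows in general.

Finally, $e^{-|x|^2/2}$ is fixed by $\F$, and its norm in $L^m(\mu)$ is $m^{-N/2m}$. It therefore gives equality in \eqref{HY}, and so do its dilates. Theorem \ref{thm:HY} is proved. \qed

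\begin{proof}[Proof of Corollary \ref{cor}]
In \eqref{sol} the two quadratic phases are $W$-invariant and have modulus one. The prefactor and the dilation multiply the $L^{p'}$ norm by $|2t|^{-N/2+N/p'}$. This gives i).

For ii), put $\theta=1/p$. By \eqref{HY}, the function
\[
\log\|\F f\|_{1/(1-\theta)}-\log\|f\|_{1/\theta}-\frac N2\big((1-\theta)\log(1-\theta)-\theta\log\theta\big)
\]
is nonpositive for $\frac12\le\theta<1$. It vanishes at $\theta=\frac12$, by Plancherel's theorem. As $f$ and $\F f$ are Schwartz functions \cite{dJ1}, we may differentiate there. The derivative is $-h(\F f)-h(f)+N(1-\log2)$, and it must be nonpositive. For the Gaussians the function vanishes identically, which gives equality.
\end{proof}

\end{document}
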